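\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\frakh}{\mathfrak h}
\newcommand{\frakt}{\mathfrak t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lam}{\lambda}
\newcommand{\varep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Heis}{\mathscr H}
\newcommand{\EE}{\mathscr E}
\newcommand{\Alg}{\mathscr A}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ob}{ob}

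\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On central extensions and covers of fixed-point groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $w$ be an elliptic automorphism of order $d$ of a simply laced root lattice $\Lambda$. From a Heisenberg extension $\Heis$ of $\Lambda_w$, Romano constructed a graded Lie algebra in characteristic zero, together with representations of its degree-zero part. She left open whether $\Heis$ embeds in the simply connected cover of the fixed-point group $G$. We extend her construction to an equivalence of stacks over $\ZZ[1/d]$, integrate her representations to a canonical $d$-fold cover of $G$, and identify the Heisenberg group inside this cover. The identification holds in every Dynkin type. When $\Lambda$ is irreducible and $G$ is semisimple, the cover is simply connected with exactly two exceptions, and in these two cases no embedding in the simply connected cover lifts the natural action on the Lie algebra.
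\end{abstract}

\tableofcontents

\section{Introduction}

Several orbit parametrizations in arithmetic statistics are proved by turning the theta group of a Jacobian into a graded Lie algebra, and then finding the theta group again inside a cover of the degree-zero group (see \cite{Tho}, \cite{RT}). Romano \cite{Rom} carried out the first step for all elliptic automorphisms of simply laced root lattices, over fields of characteristic zero. In this paper we carry out the second step in general, and we show that both steps work in every characteristic prime to the order of the grading.

We first recall her results. Let $\Lambda$ be a simply laced root lattice with an elliptic automorphism $w$ of order $d$, and let $\zeta$ be a primitive $d$th root of unity. Let $\Heis$ be a central extension of $\Lambda_w$ by $\mu_d$ with commutator pairing
\begin{equation*}
\la \lam,\lam'\ra=\zeta^{\sum_{j=1}^{d-1}j(w^j\lam,\lam')}.
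\end{equation*}
From $\Heis$ one obtains a semisimple Lie algebra $\frakh$ and a lift $\wt w$ of $w$ \cite[Theorem 2.2, Proposition 2.4]{Rom}. A representation of $\Heis$ on which $\mu_d$ acts by its defining character gives a representation of $\frakg=\frakh^{\wt w}$ on the same space \cite[Theorem 4.4]{Rom}. Let $H$ be the simply connected group with Lie algebra $\frakh$, let $T$ be its given maximal torus, and let $G=H^{\wt w}$. Remark 4.5 of \cite{Rom} raises the question of whether $\Heis$ embeds in the simply connected cover $G^{sc}$, compatibly with its action on $\frakg$.

We work over an arbitrary $\ZZ[1/d]$-scheme, replace $w$ by an action $\theta$ of $\mu_d$, and allow $\Heis$ to be an extension by $\Gm$. The construction then becomes an equivalence: every simply laced triple $(H,\theta,T)$ with $\theta$ elliptic on $T$ comes from a unique $\Heis$. A triple of any Dynkin type determines an extension $\Heis$, and this is an equivalence exactly when the long roots generate the coinvariants of the root lattice (Theorem \ref{thm-equiv}).

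Our main result is Theorem \ref{thm-main}. We define a central extension $\wt G$ of $G$ by $\mu_d$ that does not depend on $T$, and write $\wh G$ for its pushout to $\Gm$. In every Dynkin type, $\Heis$ is canonically the preimage of $T^\theta$ in $\wh G$. The preimage of $T^\theta$ in $\wt G$ is the subgroup
\begin{equation*}
\Heis_d=\{h\in\Heis\mid h^d=(-1)^{q(\lam)}\},\qquad q(\lam)=d\,\lvert(1-w)^{-1}\lam\rvert^2,
\end{equation*}
where $\lam$ represents the image of $h$ in $\Lambda_w$. In the simply laced case, every representation of $\Heis$ on which $\Gm$ acts by its defining character extends to $\wh G$, and the derivative of the extension is Romano's representation of $\frakg$.

This answers the question above. Suppose that $\Lambda$ is irreducible and simply laced and that $G$ is semisimple. Then $\wt G=G^{sc}$, so that $\Heis_d$ embeds in $G^{sc}$, unless $d=6$ and $(H,G)$ has type $(D_4,A_1\times A_1)$ or $(E_6,A_2\times A_2)$. In those two cases no extension of $\Lambda_w$ by $\mu_6$ has an embedding of the required kind (Theorem \ref{thm-sc}).

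The embedding was known for $d=2$ by Kaletha's appendix to \cite{Tho}, which also inverts the construction in that case. It was known in type $E_8$ for $d=3$ \cite[Theorem 3.7]{RT} and $d=5$ \cite[Proposition 6.2]{Rom}. For $E_8$ and $d=3$, the construction is given in \cite{RT} as a morphism of stacks over $\ZZ[1/210]$. The orbits of the $5$-grading of $E_8$ are studied further by Laga and Romano \cite{LR}.

Several of our tools come from the theory of loop groups. The pairings and the vertex operators are due to Lepowsky \cite{Lep}. Over $\CC$, Heisenberg groups attached to Weyl group elements were realized in central extensions of loop groups by Kac and Peterson \cite{KP} (see also \cite{Zha}), and their work is the precedent for the commutator pairing that we find in $\wh G$. The group $\wh G$ is modelled on the Levi subgroups of affine Kac--Moody groups and on the residual extensions of Brylinski and Deligne \cite[Section 12]{BD}. To get a canonical isomorphism over $\ZZ[1/d]$, with no nondegeneracy assumption on $\la\cdot,\cdot\ra$, we map Lurie's models \cite{Lur} of the minuscule representations of $H$ to operators on the twisted group algebra of $\Lambda_w$.

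\subsection{Structure of the paper}

Section \ref{sec-construction} proves the equivalence. In Section \ref{sec-cover} we define $\wt G$ and $\wh G$ and prove the congruence behind the formula for $h^d$. Section \ref{sec-reps} contains the main theorem. In Section \ref{sec-lie} we compare $\wt G$ with $G^{sc}$, and in Section \ref{sec-orbits} we apply the results to rational orbits in stable gradings.

\subsection{Conventions and notation}

We fix $d\geq2$ and a $\ZZ[1/d]$-scheme $B$. ``Locally'' refers to the \'etale topology. We use the standard theory of reductive group schemes as in \cite{Con}. The commutator pairing of a central extension is $(a,b)\mapsto aba^{-1}b^{-1}$. Over $\CC$ we take $\zeta=e^{2\pi i/d}$.

For a reduced root system $\Phi$, possibly reducible, $\Lambda$ denotes the \emph{coroot} lattice. It carries the Weyl-invariant form $(\cdot,\cdot)$ for which the shortest coroots of each component have norm $2$. We put $Q(\lam)=(\lam,\lam)/2$ and $\lam^\flat=(\lam,\cdot)$, so that $(\al^\vee)^\flat=Q(\al^\vee)\al$. The dual lattice is $\Lambda^*\subset\Lambda\otimes\QQ$. A root $\al$ is \emph{long} if $Q(\al^\vee)=1$. If $\Phi$ is simply laced, we identify roots with coroots.

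Throughout, $H$ is a semisimple simply connected group scheme, so $X_*(T)=\Lambda$ for a maximal torus $T$ with root system $\Phi$. The long roots form a closed, simply laced subsystem whose coroots generate $\Lambda$. They therefore define a simply connected subgroup $H_l\supset T$ of $H$ with the same lattice $\Lambda$ and the same form.

\section{Construction of a graded group}\label{sec-construction}

\subsection{Input data}

Let $\Phi$ be a locally constant sheaf of root systems on $B$ with an action $\theta$ of $\mu_d$, not necessarily faithful. We assume that $\theta$ is \emph{elliptic}, meaning that it fixes no nonzero vector in any geometric stalk of $\Lambda$. Locally we choose a generator $\zeta$ of $\mu_d$ and put $w=\theta(\zeta)$. Then $\sum_{j=0}^{d-1}w^j=0$, so the sheaf of coinvariants $\Lambda_\theta$ is killed by $d$. For $\lam\in\Lambda$ and $\omega\in\Lambda^*$, set
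\begin{equation*}
\la\lam,\omega\ra=\prod_{j=1}^{d-1}(\zeta^j)^{(w^j\lam,\omega)},\qquad
\varep(\lam,\omega)=\prod_{j=1}^{d-1}(1-\zeta^{-j})^{(w^j\lam,\omega)}.
\end{equation*}
These pairings are bilinear, $\theta$-invariant and independent of $\zeta$. They take values in $\Gm$ because $d$ is invertible. The first induces an alternating pairing on $\Lambda_\theta$, and
\begin{equation}\label{eqn-eps}
\varep(\lam,\lam')/\varep(\lam',\lam)=(-1)^{(\lam,\lam')}\la\lam',\lam\ra\qquad(\lam,\lam'\in\Lambda).
\end{equation}
See \cite[Section 3]{Rom}; these identities use only $w^d=1$ and $\sum w^j=0$.

An \emph{input datum} is a triple $(\Phi,\theta,\Heis)$, where
\begin{equation*}
1\to\Gm\to\Heis\to\Lambda_\theta\to1
\end{equation*}
is a central extension with commutator pairing $\la\cdot,\cdot\ra$. Over $R=\ZZ[1/d,\zeta]\subset\CC$, with $\Phi$ constant, such an extension can be defined by a bilinear $\mu_d$-valued cocycle \cite[Section 3.2]{Rom}. We call such a datum \emph{standard}. Two choices of $\Heis$ differ by a commutative extension of $\Lambda_\theta$ by $\Gm$, which splits locally. So every input datum is locally a pullback of a standard one.

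An \emph{elliptic triple} $(H,\theta,T)$ consists of $H$, an action $\theta$ of $\mu_d$ on $H$, and a $\theta$-stable maximal torus $T$ on whose root system $\theta$ is elliptic. We write $\wt w$ for the automorphism $\theta(\zeta)$ of $H$.

\begin{Lem}\label{lem-t}
The map $\lam\mapsto t_\lam=\prod_j(w^j\lam)(\zeta^j)$ induces an isomorphism $\Lambda_\theta\to T^\theta$ that is independent of $\zeta$. For $\omega\in\Lambda^*=X^*(T)$ we have $\omega(t_\lam)=\la\lam,\omega\ra$.
\end{Lem}

\begin{proof}
We have $t_\lam=y_\lam(\zeta)$, where $y_\lam=\sum_{j=0}^{d-1} jw^j\lam=d(w-1)^{-1}\lam$. The group $T^\theta$ is killed by $d$, and $y\mapsto y(\zeta)$ identifies $\Lambda/d\Lambda$ with $T[d]$. The class of $y$ is $w$-fixed if and only if $y=y_\lam$ for some $\lam$. Moreover $y_\lam\in d\Lambda$ if and only if $\lam\in(w-1)\Lambda$. The remaining claims follow from the definitions.
\end{proof}

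\subsection{The ungraded construction}

Suppose that $\Phi$ is simply laced. Let $(\EE,*)$ be a central extension of $\Lambda$ by $\Gm$ with commutator pairing $(-1)^{(\lam,\lam')}$, and write $\EE_\lam$ for its fibre over $\lam$. Let $\frakh(\EE)$ be the direct sum of the abelian Lie algebra $\frakt=\Lambda\otimes\mathcal O_B$ and one line for each root $\al$. This line is generated by symbols $X_a$ for $a\in\EE_\al$, with $X_{za}=zX_a$ for $z\in\Gm$. For $a\in\EE_\al$ and $b\in\EE_\be$, put
\begin{equation}\label{eqn-bracket}
[\lam,X_a]=(\lam,\al)X_a,\qquad
[X_a,X_b]=\begin{cases}(a*b)\,\al&\text{if }\al+\be=0,\\ X_{a*b}&\text{if }\al+\be\in\Phi,\\0&\text{otherwise.}\end{cases}
\end{equation}
The next lemma restates the construction of \cite{FK} and \cite{Lur}.

\begin{Lem}\label{lem-lurie}
There is an equivalence, compatible with base change, between pairs $(\Phi,\EE)$ and simply laced pairs $(H,T)$, under which $\Lie H=\frakh(\EE)$.
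\end{Lem}

\begin{proof}
Over $\ZZ$, define $\EE$ by a bilinear cocycle with values $\pm1$. Then (\ref{eqn-bracket}) is the Lie algebra of the simply connected Chevalley group, written in a Chevalley basis \cite[Section 3.1]{Lur}. Pairs of either kind are locally isomorphic to these models, so it suffices to identify the automorphism group schemes of the models. Each is an extension of $\Aut(\Phi)$ by $\Hom(\Lambda,\Gm)$, and each is a flat closed subgroup of $\GL(\frakh(\EE))$. Over $\QQ$ we have $\Aut(\Phi,\EE)\subset\Aut(\frakh,\frakt)=\Aut(H,T)$, and the description as extensions forces equality. By flatness the two groups agree over $\ZZ$.
\end{proof}

For $(H,T)$ of arbitrary type, let $\EE(H,T)$ be the extension of $\Lambda$ attached to $(H_l,T)$. The adjoint torus $T_{ad}$ acts on $\EE(H,T)_\lam$ through $\lam^\flat$, since this is true for the coroots of long roots, which generate $\Lambda$.

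\subsection{The equivalence}\label{sec-equiv}

Let $(H,\theta,T)$ be an elliptic triple, so that $\mu_d$ acts on $\EE=\EE(H,T)$. Define a second product on $\EE$ by
\begin{equation}\label{eqn-twist}
a*b=\varep(\lam,\lam')\,ab\qquad(a\in\EE_\lam,\ b\in\EE_{\lam'}).
\end{equation}
By (\ref{eqn-eps}), this gives a $\mu_d$-equivariant extension $\wt\Lambda$ of $\Lambda$ with commutator pairing $\la\cdot,\cdot\ra$. The elements $w(a)a^{-1}$ lie over $(w-1)\Lambda$, so they are central in $\wt\Lambda$. Hence $a\mapsto w(a)a^{-1}$ is a homomorphism, and it is trivial on $\Gm$. Since $w-1$ is injective, its image $N$ maps isomorphically onto $(w-1)\Lambda$. The group $N$ contains every $w^j(a)a^{-1}$, so it does not depend on $\zeta$. We obtain an input datum with $\Heis=\wt\Lambda/N$. Let $\pi:\wt\Lambda\to\Heis$ be the quotient map.

Conversely, $\Heis$ determines $\wt\Lambda=\Lambda\times_{\Lambda_\theta}\Heis$, with $\mu_d$ acting on the first factor. It then determines $\EE$ by (\ref{eqn-twist}). When $\Phi$ is simply laced, substituting (\ref{eqn-twist}) in (\ref{eqn-bracket}) gives exactly the bracket of \cite[Section 2.2]{Rom}. Consider the condition
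\begin{equation}\tag{L}
\text{the long roots generate }(\ZZ\Phi)_\theta.
\end{equation}
It holds for all simply laced $\Phi$. It also holds whenever $d$ is prime to $[\ZZ\Phi:\Lambda^\flat]$, for example for $G_2$ with $d=2$ and for $F_4$ with $d=3$.

\begin{theorem}\label{thm-equiv}
The functor $(H,\theta,T)\mapsto(\Phi,\theta,\Heis)$ is an equivalence between the stacks over $\ZZ[1/d]$ of elliptic triples satisfying \textup{(L)} and of input data satisfying \textup{(L)}. An elliptic triple over an algebraically closed field that does not satisfy \textup{(L)} has a nontrivial automorphism acting trivially on its input datum.
\end{theorem}

\begin{proof}
We may fix $(\Phi,\theta)$ and consider only isomorphisms that induce the identity on $\Phi$. Any two input data are locally isomorphic. Since $1-w$ is an \'etale isogeny of $T_{ad}$, any two lifts of $w$ to $\Aut(H,T)$ are locally conjugate under $T_{ad}$. So any two triples are also locally isomorphic. On automorphism sheaves, the functor is the map
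\begin{equation}\label{eqn-bands}
T_{ad}^\theta=\Hom((\ZZ\Phi)_\theta,\Gm)\to\Hom(\Lambda_\theta,\Gm)
\end{equation}
dual to $\flat$. Both groups are \'etale of order $\det(1-w)$. Thus (\ref{eqn-bands}) is an isomorphism if (L) holds, and has a nontrivial kernel otherwise.

It remains to show that a triple exists locally when (L) holds. Take a split pair $(H,T)$ and any lift $n\in\Aut(H,T)$ of $w$. Then $n^d\in T_{ad}^w$. A standard input datum provides a lift of $w$ to $H_l$ whose $d$th power is trivial, and $n|_{H_l}$ is locally conjugate to this lift. So $n^d$ lies in the kernel of (\ref{eqn-bands}), and $n^d=1$.
\end{proof}

\section{A cover of the fixed-point group}\label{sec-cover}

In this section $\theta$ is any action of $\mu_d$ on $H$, and $G=H^\theta$. Since $d$ is invertible, $G$ is smooth with Lie algebra $\frakg=\frakh^\theta$.

We use the following facts over an algebraically closed field \cite[Sections 7 and 8]{Ste}. The group $G$ is connected and reductive. If $S$ is a maximal torus of $G$, then $T_0=Z_H(S)$ is a maximal torus of $H$ contained in a $\theta$-stable Borel subgroup. So $\wt w$ acts on $\Lambda_0=X_*(T_0)$ by a diagram automorphism $\sigma$. A $\sigma$-orbit $O$ of roots, of size $r$, is a base of a subsystem of type $A_1^r$ or $A_2^{r/2}$. We say that $O$ is of the \emph{first} or \emph{second kind} accordingly. Put $\nu_O=\sum_{\al\in O}\al^\vee$, and let $c_O$ be the scalar by which $\wt w^r$ acts on $\frakh_\al$ for $\al\in O$. Then $r\mid d$ and $c_O^{d/r}=1$. The $\nu_O$ for orbits of simple roots form a basis of $X_*(S)=\Lambda_0^\sigma$. The coroots of $G$ correspond to the orbits with $c_O=1$. The coroot is $\nu_O$ for the first kind and $2\nu_O$ for the second.

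\subsection{An invariant of cocharacters}

We continue to work over an algebraically closed field. Let $T$ be any maximal torus of $H$, let $y\in X_*(T)$, and let $M=Z_H(y)$. The character $y^\flat$ of $T$ kills the coroots of $M$, so it extends to $M$. For computations related to the next lemma, see \cite[Section 11]{BD}.

\begin{Lem}\label{lem-line}
The group $N_M(T)$ acts on $\EE(H,T)_y$ through $y^\flat$.
\end{Lem}

\begin{proof}
We know this for $T$. For a root $\al$, let $n_\al$ be a representative of $s_\al$ in the corresponding $\SL_2$. It suffices to show that $n_\al$ acts trivially on the fibres of $\EE$ over a set of generators of $\al^\perp=\{\lam\in\Lambda\mid\al(\lam)=0\}$. If $\be$ is long and orthogonal to $\al$, then $\be\pm\al$ are not roots, so $n_\al$ acts trivially on $\EE_{\be^\vee}$. We now consider the remaining generators.

Case 1: $\al$ is long.

We may work in $H_l$. The lattice $\al^\perp$ is generated by the roots orthogonal to $\al$ and the sums $\be+\gamma$ of roots with $(\al,\be)=1$ and $(\al,\gamma)=-1$. Let $b\in\EE_\be$ and $c\in\EE_\gamma$. For a suitable $a\in\EE_\al$, with inverse $a'$ in $(\EE,*)$, we have
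\begin{equation*}
n_\al X_c=[X_a,X_c]=X_{a*c},\qquad n_\al X_b=-[X_{a'},X_b]=X_{b*a'}.
\end{equation*}
Thus $n_\al$ fixes $b*c$.

Case 2: $\al$ is short.

We may assume that $\Phi$ is irreducible. In types $B_n$ ($n\geq3$), $F_4$ and $G_2$, the lattice $\al^\perp$ is the root lattice $D_{n-1}$, $D_3$ and $A_1$ respectively, so no further generator is needed. In type $C_n$ ($n\geq2$), write $2\al=\be-\gamma$ with $\be,\gamma$ long and orthogonal. The one further generator is $\be^\vee+\gamma^\vee$. For $b\in\EE_{\be^\vee}$, the element $n_\al(b)\in\EE_{\gamma^\vee}$ commutes with $b$, and $n_\al^2=\al^\vee(-1)$ fixes $b$. So $n_\al$ fixes $b*n_\al(b)$.
\end{proof}

Let $y$ be a cocharacter of $G$, and choose a $\theta$-stable maximal torus $T$ of $H$ containing its image. Define $\kappa(y)\in\ZZ/d\ZZ$ by requiring that $\xi\in\mu_d$ act on $\EE(H,T)_y$ as $\xi^{\kappa(y)}$.

\begin{Lem}\label{lem-kappa}
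The class $\kappa(y)$ does not depend on $T$. The function $\kappa$ is additive on $X_*(S)$ and kills the coroots of $G$. For $\al\in O$ we have
\begin{equation}\label{eqn-kappa}
\zeta^{\kappa(\nu_O)}=\begin{cases}c_O^{Q(\al^\vee)}&\text{if $O$ is of the first kind,}\\-c_O&\text{if $O$ is of the second kind.}\end{cases}
\end{equation}
\end{Lem}

\begin{proof}
Any other choice of torus is $T'=mTm^{-1}$ with $m\in M$. By Lemma \ref{lem-line}, the isomorphism $y^\flat(m)^{-1}\Ad(m):\EE(H,T)_y\to\EE(H,T')_y$ does not depend on $m$. Since $\wt w(m)$ is another choice of $m$, this isomorphism is $\theta$-equivariant. This proves the first claim, and taking $T=T_0$ gives additivity.

Next, $\wt w^r$ acts on $\EE_{\al^\vee}$ as $c_O^{Q(\al^\vee)}$. For long $\al$ this holds by definition. For short $\al$, the simple factor containing $\al$ has no nontrivial diagram automorphism. So $\wt w^r$ acts on that factor as an element of the adjoint torus, and we use $(\al^\vee)^\flat=Q(\al^\vee)\al$. For $a\in\EE_{\al^\vee}$, it follows that $\wt w$ multiplies $a*\wt w(a)*\dots*\wt w^{r-1}(a)$ by $c_O^{Q(\al^\vee)}(-1)^{(\al^\vee,\nu_O-\al^\vee)}$. This is (\ref{eqn-kappa}), which shows that $\kappa$ kills the coroots of $G$.
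\end{proof}

\subsection{Defining the cover}

\begin{Prop}\label{prop-cover}
Over any $B$, there is a central extension $\wh G$ of $G$ by $\Gm$ with a character $\eta:\wh G\to\Gm$ such that:
\begin{enumerate}
\item $\eta(z)=z^d$ for $z\in\Gm$;
\item if $\wh y$ is a cocharacter of a geometric fibre of $\wh G$, with image $y$ in $G$, then $\eta\circ\wh y$ has degree congruent to $\kappa(y)$ modulo $d$.
\end{enumerate}
The pair $(\wh G,\eta)$ is unique up to unique isomorphism. If $T$ is a $\theta$-stable maximal torus of $H$, its restriction to $H_l^\theta$ is the corresponding pair for $(H_l,\theta)$.
\end{Prop}

\begin{proof}
An automorphism of the pair is a homomorphism $G\to\mu_d$, so it is trivial. We may therefore work locally, and assume that $G$ has a split maximal torus $S$. The function $\kappa$ on $X_*(S)$ is locally constant on $B$, since it is defined by characters of $\mu_d$. Conditions 1 and 2 identify the cocharacter lattice of the preimage of $S$ with
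\begin{equation}\label{eqn-lattice}
\wh Y=\{(y,c)\in X_*(S)\times\tfrac1d\ZZ\mid dc\equiv\kappa(y)\bmod d\},
\end{equation}
where $\eta$ is $(y,c)\mapsto dc$ and the central $\Gm$ is $(0,1)$. The roots must be those of $G$, and the coroots must be the pairs $(\gamma^\vee,0)$. By Lemma \ref{lem-kappa} this is a root datum. The existence and isomorphism theorems for split reductive groups now give existence and uniqueness. Condition 2 holds for all cocharacters because $\kappa$ is invariant under conjugation by $G$.

For the last claim, a cocharacter of $H_l^\theta$ lies in a $\theta$-stable maximal torus $T'$ of $H_l$. Since $T'$ is $H_l$-conjugate to $T$, we have $\EE(H,T')=\EE(H_l,T')$. So the two functions $\kappa$ agree.
\end{proof}

We put $\wt G=\ker\eta$. It is a central extension of $G$ by $\mu_d$, possibly disconnected, and $\wh G=(\wt G\times\Gm)/\mu_d$. We identify $\Lie\wt G$ with $\frakg$.

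\subsection{A congruence}

\begin{Prop}\label{prop-cong}
Let $H$ be simply laced over $\CC$, and let $y\in X_*(S)$. If $y(\zeta)=g\wt w(g)^{-1}$ for some $g\in H$, then $\kappa(y)\equiv-Q(y)\bmod d$.
\end{Prop}

\begin{proof}
Let $\mathbf e:\Lambda_0\otimes\CC\to T_0$ be the exponential map with kernel $\Lambda_0$, and let $p$ be the orthogonal projection onto the $\sigma$-invariants. In this proof $O$ runs over the orbits of simple roots, $r=\lvert O\rvert$, and $\al\in O$.

Choose $x_0\in X_*(S)\otimes\QQ$ with $e^{2\pi ir(x_0,\al)}=c_O$ for all $O$. Then $d(x_0,\al)\in\ZZ$, and $\wt w=\Ad(\mathbf e(x_0))\vartheta$, where $\vartheta$ preserves a pinning. Define $x_1\in X_*(S)\otimes\QQ$ by $(x_1,\al)=0$ for the first kind and $(x_1,\al)=1/(2r)$ for the second. Put $x=x_0+x_1$. By (\ref{eqn-kappa}), we have $\kappa\equiv d(x,\cdot)\bmod d$ on $X_*(S)$.

The fixed-point group of $\Ad(y(\zeta))\wt w$ is $gGg^{-1}$, and both $S$ and $gSg^{-1}$ are maximal tori in it. After multiplying $g$ on the right by an element of $G$, we may assume that $g$ normalizes $S$, and hence $T_0$. Its image $\tau$ in the Weyl group $W$ then lies in $W^\sigma$. The group $W^\sigma$ is generated by the longest elements $w_O$ of the subsystems with bases $O$, and its elements have $\vartheta$-fixed representatives. So $g=sn$ with $s\in T_0$ and $\vartheta(n)=n$, and
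\begin{equation*}
\mathbf e(y/d)=g\wt w(g)^{-1}=\mathbf e(\tau x_0-x_0)\,s\,\sigma(s)^{-1}.
\end{equation*}
Taking logarithms and applying $p$ gives $y/d+x_0\in\tau x_0+p\Lambda_0$. Also $x_1-w_Ox_1$ is $0$ for the first kind and $\nu_O/r=p\al$ for the second, so $x_1-\tau x_1\in p\Lambda_0$. Thus $y/d+x=\tau(x+p\lam)$ for some $\lam\in\Lambda_0$. Applying $d^2Q$ to both sides, we find
\begin{equation*}
Q(y)+d(x,y)=d\,F(\lam),\qquad\text{where }F(\lam)=d(x,\lam)+dQ(p\lam).
\end{equation*}
It remains to see that $F$ takes integer values. It is additive modulo $\ZZ$, because $dp\Lambda_0\subset\Lambda_0$. We have $Q(p\al)=1/r$ for the first kind and $Q(p\al)=1/(2r)$ for the second. In both cases $F(\al)=d(x_0,\al)+d/r\in\ZZ$.
\end{proof}

\section{Representations of the fixed-point group}\label{sec-reps}

Let $(H,\theta,T)$ be an elliptic triple over $B$, with input datum $(\Phi,\theta,\Heis)$. Let $\Alg$ be the twisted group algebra of $\Heis$. Locally it is the direct sum of the lines $\Alg_\lam$ attached to the fibres of $\Heis\to\Lambda_\theta$. Then $\Heis$ is a closed subgroup of $\Alg^\times$, and a representation of $\Heis$ on which $\Gm$ acts by its defining character is the same as an $\Alg$-module. If $\Phi$ is simply laced, $\frakg$ is locally spanned by the elements $Z_a=\sum_{j=0}^{d-1}X_{w^ja}$.

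For $\lam\in\Lambda$, put $v=(1-w)^{-1}\lam$ and $q(\lam)=d(v,v)$. This is an integer, because $d(v,v)=\sum_jQ(v-w^jv)$ and $v-w^jv\in\Lambda$.

\begin{theorem}\label{thm-main}
Let $(H,\theta,T)$ be an elliptic triple of any Dynkin type over a $\ZZ[1/d]$-scheme.
\begin{enumerate}
\item There is a canonical commutative diagram with exact rows
\[\begin{tikzcd}
1\arrow{r}&\Gm\arrow{r}&\wh G\arrow{r}&G\arrow{r}&1\\
1\arrow{r}&\Gm\arrow{r}\arrow[u,equal]&\Heis\arrow{r}\arrow[u,hook]&\Lambda_\theta\arrow{r}\arrow[u,hook,"t"']&1.
\end{tikzcd}\]
\item If $h\in\Heis$ lies over the class of $\lam$, then $\eta(h)=(-1)^{q(\lam)}h^d$. So the preimage of $T^\theta$ in $\wt G$ is $\Heis_d=\{h\mid h^d=(-1)^{q(\lam)}\}$.
\item If $\Phi$ is simply laced, the inclusion $\Heis\to\Alg^\times$ extends canonically to a homomorphism $\wh\rho:\wh G\to\Alg^\times$ whose derivative sends $Z_a$ to $\pi(a)$. In particular, every representation of $\Heis$ on which $\Gm$ acts by its defining character extends to $\wh G$.
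\end{enumerate}
These maps are compatible with base change and with isomorphisms of triples.
\end{theorem}

We first construct $\wh\rho$ over $\CC$. We then use minuscule representations to evaluate it above $T^\theta$ and to extend it over $\ZZ[1/d]$.

\subsection{Integration over $\CC$}\label{sec-C}

For the moment let $H$ be of any type over $\CC$, and extend $(\cdot,\cdot)$ to an invariant form on $\frakh$. Let $\frakh_n$ be the $\zeta^n$-eigenspace of $\wt w$, and define
\begin{equation*}
\wh\frakh=\bigoplus_{n\in\ZZ}\frakh_nu^n\oplus\CC K,\qquad[xu^m,x'u^n]=[x,x']u^{m+n}+\frac md\delta_{m+n,0}(x,x')K,
\end{equation*}
with $K$ central. We identify $\Lie\wh G$ with $\frakg\oplus\CC K$, so that $(y,c)\in\wh Y$ becomes $y+cK$.

\begin{Lem}\label{lem-sl2}
The lattice $\wh Y$ is generated by $K$ and by the neutral elements of certain $\mathfrak{sl}_2$-triples $(Eu^n,\nu+cK,Fu^{-n})$, where $n>0$ and $E,F$ are weight vectors for $S$.
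\end{Lem}

\begin{proof}
If $O$ is of the second kind, the sums of adjacent roots in $O$ form an orbit of the first kind with the same $\nu_O$. So the $\nu_O$ of the first kind generate $X_*(S)$. Given such an orbit and $\al\in O$, choose a root triple $(E_\al,\al^\vee,F_\al)$ and an integer $n>0$ with $\zeta^{nr}=c_O$. Put
\begin{equation*}
E=\sum_{j=0}^{r-1}\zeta^{-nj}\wt w^jE_\al\in\frakh_n,\qquad F=\sum_{j=0}^{r-1}\zeta^{nj}\wt w^jF_\al\in\frakh_{-n}.
\end{equation*}
Since $(E_\al,F_\al)=Q(\al^\vee)$, we get $[Eu^n,Fu^{-n}]=\nu_O+\frac{nr}{d}Q(\al^\vee)K$. This element lies in $\wh Y$ by (\ref{eqn-kappa}).
\end{proof}

Now let $\Phi$ be simply laced, and suppose that the input datum is the base change of a standard one. For $x\in\frakh$ with component $x_n\in\frakh_n$, write $x(n)=x_nu^n$ and $x(z)=\sum_nx(n)z^{-n}$. The algebra $\bigoplus_n\frakt_nu^n\oplus\CC K$ acts in the usual way, with $K=1$, on the first factor of
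\begin{equation*}
\mathscr F=\operatorname{Sym}\Big(\bigoplus_{n<0}\frakt_nu^n\Big)\otimes\Alg.
\end{equation*}

\begin{Prop}[\cite{Lep}]\label{prop-lep}
This action extends to $\wh\frakh$ by the formula
\begin{equation}\label{eqn-vertex}
X_a(z)=\frac1d\exp\Big(\sum_{n>0}\frac dn\al(-n)z^n\Big)\exp\Big(-\sum_{n>0}\frac dn\al(n)z^{-n}\Big)\otimes\pi(a)\qquad(a\in\EE_\al).
\end{equation}
\end{Prop}

\begin{proof}
We recall the calculation, because the normalization matters. Put $z=z_2/z_1$ and $\delta_i(z)=\sum_{n\in\ZZ}n^iz^n$. The relations to be checked are $(\wt wx)(z_1)=x(\zeta^{-1}z_1)$ and
\begin{equation*}
[x(z_1),x'(z_2)]=\sum_{j=0}^{d-1}\Big(\frac1d[\wt w^jx,x'](z_2)\,\delta_0(\zeta^{-j}z)+\frac1{d^2}(\wt w^jx,x')\,\delta_1(\zeta^{-j}z)\Big).
\end{equation*}
The first is clear, as is the second when $x\in\frakt$. Let $P(z_1,z_2)$ be the normally ordered product of the exponentials in $X_a(z_1)$ and $X_b(z_2)$, and let
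\begin{equation}\label{eqn-f}
f_{\al,\be}(z)=\prod_{j=0}^{d-1}(1-\zeta^{-j}z)^{(w^j\al,\be)}.
\end{equation}
We have $f_{\be,\al}(1/z)=\la\al,\be\ra f_{\al,\be}(z)$. So $X_a(z_1)X_b(z_2)$ and $X_b(z_2)X_a(z_1)$ both equal $d^{-2}f_{\al,\be}(z)P\otimes\pi(ab)$, with $f_{\al,\be}$ expanded at $0$ and at $\infty$ respectively. Their difference is a sum over the poles $\zeta^j$. Replacing $a$ by $w^ja$, it suffices to treat $z=1$.

A simple pole contributes $d^{-2}\varep(\al,\be)\delta_0(z)P\otimes\pi(ab)=d^{-1}\delta_0(z)X_{a*b}(z_2)$. At a double pole we have $\be=-\al$, and the symmetry $z\mapsto1/z$ shows that $f_{\al,\be}(z)-\varep(\al,\be)z/(1-z)^2$ is regular at $1$. Also $P=1-d(z-1)\al(z_2)+O((z-1)^2)$ and $(z-1)\delta_1(z)=-\delta_0(z)$. The contribution is therefore $d^{-2}(a*b)(\delta_1(z)+d\,\al(z_2)\delta_0(z))$, as required.
\end{proof}

The subspace $\Alg=1\otimes\Alg$ is killed by $\frakh_nu^n$ for $n>0$, and $Z_a=dX_a(0)$ acts on it as left multiplication by $\pi(a)$. This is the homomorphism $\wt\rho:\frakg\to\Alg$ of \cite[Theorem 4.4]{Rom}.

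\begin{Prop}\label{prop-integrate}
Over $\CC$ there is a unique homomorphism $\wh\rho:\wh G\to\Alg^\times$ that is the identity on $\Gm$ and has derivative $\wt\rho$ on $\frakg$.
\end{Prop}

\begin{proof}
It suffices to show that $\wh Y$ acts on $\Alg$ semisimply with integer eigenvalues. Let $\Heis'\subset\Heis$ be the finite subgroup defined by the standard cocycle. Define an antilinear involution $\dagger$ of $\frakh$ by
\begin{equation*}
\lam^\dagger=\lam\quad(\lam\in\Lambda),\qquad X_{(\al,h)}^\dagger=X_{(-\al,h^{-1})}\quad(h\in\Heis').
\end{equation*}
It commutes with $\wt w$. It reverses brackets, because $\overline{\varep(\al,\be)}=\varep(\be,\al)$. We have $(X_{(\al,h)},X_{(\al,h)}^\dagger)=\varep(\al,-\al)$, which is positive, as one sees by pairing the factors indexed by $j$ and $d-j$. Thus $x\mapsto-x^\dagger$ defines compact real forms of $\frakh$ and $\frakg$. Choose $S$ stable under this conjugation. In Lemma \ref{lem-sl2} we may then take $F_\al=E_\al^\dagger$, so that $F=E^\dagger$.

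Give $\Alg$ an $\Heis'$-invariant positive definite Hermitian form. Extend it to the positive definite form on $\mathscr F$ for which $\lam(-n)$ is adjoint to $\lam(n)$. By (\ref{eqn-vertex}), the adjoint of $x(n)$ is $x^\dagger(-n)$ for every $x\in\frakh$. So each element $\nu+cK$ of Lemma \ref{lem-sl2} is self-adjoint. If $v\in\Alg$ is an eigenvector with eigenvalue $m$, then $Eu^n$ kills $v$, and
\begin{equation*}
0\leq\lVert(Fu^{-n})^iv\rVert^2=i!\,m(m-1)\cdots(m-i+1)\lVert v\rVert^2
\end{equation*}
for all $i\geq1$. This forces $m$ to be a nonnegative integer.
\end{proof}

\subsection{Minuscule representations}

In this subsection the input datum is a standard one over $R$, and $\Phi$ is simply laced. For $x\in\Alg$, let $\ell(x)\in\End_R(\Alg)$ be left multiplication by $x$.

\begin{Prop}\label{prop-U}
There are a representation $U$ of $G$ on a finite projective $R$-module and an $R$-linear map $\varphi:U\to\End_R(\Alg)$ such that:
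\begin{enumerate}
\item $\varphi(Z_av)=[\ell(\pi(a)),\varphi(v)]$ for all $Z_a$ and all $v\in U$;
\item $\varphi(t_\lam v)=\ell(h)\varphi(v)\ell(h)^{-1}$ whenever $h\in\Heis$ lies over $\lam$;
\item the image of $\varphi$ generates $\End_R(\Alg)$ as an $R$-algebra.
\end{enumerate}
\end{Prop}

\begin{proof}
We take $U=\frakg\oplus\Alg\oplus\bigoplus_CM_C$, where $C$ runs over $\Lambda^*/\Lambda$ and the $M_C$ are defined below. On $\frakg$ we put $\varphi=\ell\circ\wt\rho$. This is defined over $R$ because the $Z_a$ span $\frakg$. Property 1 holds because $\wt\rho$ is a Lie algebra homomorphism, and property 2 holds by Lemma \ref{lem-t}. On the summand $\Alg$ we let $G$ act trivially, and $\varphi(x)$ is right multiplication by $x$. Both properties are then clear.

Let $P_C$ be the set of $\omega\in C$ with $(\al,\omega)\in\{0,\pm1\}$ for all roots $\al$. It is a single Weyl orbit. Fix $\omega_C\in P_C$. Let $M_C$ be the direct sum of the lines attached to the $\EE_\be$, where $\be$ runs over the elements of $\Lambda$ with $\be+\omega_C\in P_C$. For $b\in\EE_\be$, write $m_b$ for the corresponding vector, and put $\omega=\be+\omega_C$. Following \cite{Lur}, let $m_b$ have weight $\omega$, and set
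\begin{equation*}
X_am_b=\begin{cases}m_{a*b}&\text{if }(\al,\omega)=-1,\\0&\text{otherwise.}\end{cases}
\end{equation*}
These operators satisfy (\ref{eqn-bracket}). Indeed, consider $X_aX_{a'}m_b$ and $X_{a'}X_am_b$, where $a'$ lies over a root $\al'$. They both vanish if $(\al,\al')>0$, and they are equal if $(\al,\al')=0$. If $(\al,\al')=-1$, exactly one is nonzero when $(\al+\al',\omega)=-1$, both vanish otherwise, and $a*a'=-a'*a$. If $\al'=-\al$, their difference is $(a*a')(\al,\omega)m_b$. For the model of $\EE$ over $\ZZ$, the lattice $M_C$ is admissible, since $X_a^2=0$. Hence $M_C$ is a representation of the group scheme $H$.

For $\omega\in\Lambda^*$, let $D_\omega\in\End_R(\Alg)$ act on $\Alg_\lam$ as $\la\lam,\omega\ra^{-1}$. Then $\ell(h)D_\omega\ell(h)^{-1}=\la\lam,\omega\ra D_\omega$ for $h$ over $\lam$. Define
\begin{equation*}
\varphi(m_b)=\varep(\be,\omega_C)\,\ell(\pi(b))\,D_{\omega_C}.
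\end{equation*}
With $\omega=\be+\omega_C$, conjugation by $\ell(h)$ multiplies $\varphi(m_b)$ by $\la\lam,\omega\ra=\omega(t_\lam)$. This is property 2. It also gives the first of the following formulas, and (\ref{eqn-twist}) gives the second:
\begin{align*}
[\ell(\pi(a)),\varphi(m_b)]&=(1-\la\al,\omega\ra^{-1})\,\ell(\pi(a))\varphi(m_b),\\
\varphi(Z_am_b)&=\sum_{j\in I}\varep(w^j\al,\omega)\,\ell(\pi(a))\varphi(m_b).
\end{align*}
Here $I=\{j\in\ZZ/d\ZZ\mid(w^j\al,\omega)=-1\}$. The equality of the two scalars is \cite[Proposition 4.1]{Rom} with a minuscule weight in place of a root. To prove it, note that the function $f_{\al,\omega}$ of (\ref{eqn-f}) has only simple poles and takes the value $\la\al,\omega\ra^{-1}$ at infinity. Thus
\begin{equation*}
f_{\al,\omega}(z)=\la\al,\omega\ra^{-1}+\sum_{j\in I}\frac{\varep(w^j\al,\omega)}{1-\zeta^{-j}z},
\end{equation*}
and setting $z=0$ gives property 1.

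The algebra generated by $\varphi(U)$ contains all left multiplications, since the roots generate $\Lambda_\theta$. It also contains all right multiplications and all the $D_{\omega_C}$. For $\lam\in\Lambda$, the operator $D_\lam$ is conjugation by an element of $\Heis$ over $\lam$. So the algebra contains $D_\omega$ for every $\omega\in\Lambda^*$. By Lemma \ref{lem-t}, every character of $\Lambda_\theta$ has the form $\la\cdot,\omega\ra$. As $\lvert\Lambda_\theta\rvert$ is invertible in $R$, the algebra contains the projections onto the lines $\Alg_\lam$. These projections and the left multiplications generate $\End_R(\Alg)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

We break the proof into three cases.

Case 1: $\Phi$ is simply laced and the input datum is standard over $R$.

By uniqueness, the map $\wh\rho$ of Proposition \ref{prop-integrate} is defined over $k=\QQ(\zeta)$. Conjugation by $\ell\circ\wh\rho$ makes $\End_k(\Alg_k)$ a representation of $G_k$. By part 1 of Proposition \ref{prop-U}, $\varphi_k$ is $\frakg$-equivariant, and hence $G_k$-equivariant. By part 3, $\End_R(\Alg)$ is the image of the tensor algebra of $U$, so it is stable under the coaction of $R[G]$. Thus $G$ acts on this algebra over $R$, and we have a homomorphism $G\to\PGL(\Alg)$.

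The fibre product $G'=\wh G\times_{\PGL(\Alg)}\GL(\Alg)$ is a reductive group scheme over $R$. The map $\chi(g,m)=m\,\ell(\wh\rho(g))^{-1}$ is a character of its generic fibre, and it extends to $G'$ because $R$ is normal. The homomorphism $(g,m)\mapsto\chi(g,m)^{-1}m$ factors through $\wh G$. It commutes with right multiplications, since it does so on the generic fibre. Hence $\wh\rho$ extends to a homomorphism $\wh G\to\Alg^\times$ over $R$.

Let $\wh t\in\wh G(\CC)$ lie over $t_\lam$, and let $h\in\Heis(\CC)$ lie over $\lam$. By equivariance and part 2 of Proposition \ref{prop-U}, conjugation by $\ell(\wh\rho(\wh t))$ and conjugation by $\ell(h)$ agree on $\varphi(U)$. They therefore agree on $\End(\Alg_\CC)$, and so $\wh\rho(\wh t)\in\CC^\times h$. By flatness, $\wh\rho$ maps the preimage of $T^\theta$ into the closed subgroup $\Heis$ over $R$. This map is the identity on $\Gm$ and induces the inverse of $t$ on the quotients, so it is an isomorphism. Its inverse is the embedding in part 1 of the theorem, and part 3 follows.

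Part 2 may be checked over $\CC$. The element $t_\lam$ lies in a maximal torus $S$ of $G$, so $t_\lam=y(\zeta)$ for some $y\in X_*(S)$. Lift $y$ to a cocharacter $\wh y$ of $\wh G$. Then $h=z\wh y(\zeta)$ for some $z\in\CC^\times$, and
\begin{equation*}
\eta(h)=z^d\zeta^{\kappa(y)}=h^d\zeta^{\kappa(y)}.
\end{equation*}
Since $1-w$ is surjective on $T$, Proposition \ref{prop-cong} gives $\kappa(y)\equiv-Q(y)\bmod d$. We also have $y(\zeta)=y_\lam(\zeta)$, and elements of $T_0$ that are conjugate in $H$ are conjugate under $W$. So some conjugate of $y_\lam$ lies in $y+d\Lambda_0$, and $Q(y)\equiv Q(y_\lam)=dq(\lam)/2\bmod d$. Thus $\zeta^{\kappa(y)}=(-1)^{q(\lam)}$.

Case 2: $\Phi$ is simply laced and $B$ is arbitrary.

By Theorem \ref{thm-equiv}, the triple is locally a pullback of one treated in Case 1. Given two standard data, the scheme of isomorphisms between their pullbacks to $R\otimes_\ZZ R$ is finite \'etale, and hence flat over $\ZZ$. The two resulting homomorphisms $\wh\rho$ over this scheme have the same derivative. They therefore agree in characteristic zero, and so everywhere by flatness. It follows that the local homomorphisms glue, and that the result is compatible with base change and isomorphisms. All three assertions are local on $B$.

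Case 3: $\Phi$ is arbitrary.

The triples $(H,\theta,T)$ and $(H_l,\theta,T)$ have the same extension $\Heis$. By Proposition \ref{prop-cover}, the preimages of $T^\theta$ in the two groups $\wh G$ are canonically isomorphic, compatibly with $\eta$. So parts 1 and 2 follow from Case 2. \qed

\begin{remark}
Let $\Heis'$ be an extension of $\Lambda_w$ by $\mu_d$ with commutator pairing $\la\cdot,\cdot\ra$, as in \cite{Rom}. Applying the theorem to its pushout shows that $\Heis'$ always embeds in $\wh G$. As an extension, it is isomorphic to the preimage of $T^\theta$ in $\wt G$ if and only if its elements satisfy $h^d=(-1)^{q(\lam)}$. For odd $d$ the integer $q(\lam)$ is even, since $dq(\lam)/2=Q(y_\lam)$, and the condition is $h^d=1$. For $w=-1$ it is the condition $h^2=(-1)^{(\lam,\lam)/2}$ of \cite{Tho}.
\end{remark}

\section{Some Lie-theoretic applications}\label{sec-lie}

In this section the base is an algebraically closed field of characteristic zero, $\Phi$ is irreducible, and $\wt w$ has order exactly $d$. In the proofs we may assume that the field is $\CC$.

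\subsection{On the derived group of $\wh G$}

We recall Kac's classification \cite[Sections 8.3--8.7]{Kac}. Let $H$ have type $X_N$, and let $e$ be the order of $\wt w$ modulo inner automorphisms. Then $\wh\frakh$ is the derived affine Kac--Moody algebra of type $X_N^{(e)}$, with Cartan subalgebra $\Lie S\oplus\CC K$. Its positive Chevalley generators may be chosen homogeneous in $u$, of coprime degrees $s_i\geq0$. If $h_i$ are the simple coroots and $a_i,a_i^\vee$ are the labels and dual labels, then
\begin{equation*}
d=e\sum a_is_i,\qquad K=\sum a_i^\vee h_i.
\end{equation*}
The $h_i$ with $s_i=0$ are simple coroots of $G$. The group $G$ is semisimple if and only if exactly one $s_i$ is nonzero.

\begin{Prop}\label{prop-derived}
The derived group of $\wh G$ is simply connected. If $G$ is semisimple and $s_i\neq0$, then the identity component of $\wt G$ is $G^{sc}$, and $\wt G=G^{sc}$ if and only if $a_i^\vee=ea_i$.
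\end{Prop}

\begin{proof}
By Lemma \ref{lem-sl2}, $\wh Y$ is generated by $K$ and real coroots, so $\wh Y\subset\bigoplus\ZZ h_j$. Setting $u=1$ and $K=0$ shows that the projection of $h_j$ to $\Lie S$ is the neutral element of an $\mathfrak{sl}_2$-triple in $\frakh$. It therefore lies in $X_*(S)$. So both lattices project onto $X_*(S)$, and both meet $\CC K$ in $\ZZ K$. Hence $\wh Y=\bigoplus\ZZ h_j$.

The coroots of $\wh G$ thus span a direct summand of $\wh Y$, which proves the first claim. If $G$ is semisimple, the derived group of $\wh G$ is the identity component of $\wt G$. In that case $d=ea_i$, and $\pi_1(G)=\wh Y/(\ZZ K+\sum_{j\neq i}\ZZ h_j)$ has order $a_i^\vee$.
\end{proof}

\subsection{On embeddings in the simply connected cover}

\begin{theorem}\label{thm-sc}
Let $\Lambda$ be an irreducible simply laced root lattice with an elliptic automorphism $w$ of order $d$, and suppose that $G$ is semisimple. Call $w$ exceptional if $d=6$ and $(H,G)$ has type $(D_4,A_1\times A_1)$ or $(E_6,A_2\times A_2)$.
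\begin{enumerate}
\item If $w$ is not exceptional, there is a canonical commutative diagram with exact rows
\[\begin{tikzcd}
1\arrow{r}&\mu_d\arrow{r}&G^{sc}\arrow{r}&G\arrow{r}&1\\
1\arrow{r}&\mu_d\arrow{r}\arrow[u,equal]&\Heis_d\arrow{r}\arrow[u,hook]&\Lambda_w\arrow{r}\arrow[u,hook,"t"']&1.
\end{tikzcd}\]
\item Both exceptional cases occur. In these cases no extension of $\Lambda_w$ by $\mu_6$ has an embedding in $G^{sc}$ lifting the map $\Lambda_w\to\Aut(\frakg)$.
\end{enumerate}
\end{theorem}

By Lemma \ref{lem-t}, the map $\lam\mapsto\Ad(t_\lam)$ is the one in \cite[Remarks 2.6 and 4.5]{Rom}.

\begin{proof}
If $w^j$ fixes a root $\al$, then $\wt w^j$ fixes $X_a$ for $a\in\EE_\al$, by Section \ref{sec-equiv}. So $\dim\frakg$ is the number of $w$-orbits on $\Phi$.

By Theorem \ref{thm-main} and Proposition \ref{prop-derived}, part 1 amounts to the equality $a_i^\vee=ea_i$. This always holds when $e=1$. For $e>1$, the tables in \cite[Chapter 4]{Kac} show that the nodes with $a_i^\vee\neq ea_i$ give the two exceptional cases and the following three cases. We show that these three do not arise from an elliptic $w$.

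Case 1: $d=e$, and $(H,G)$ has type $(A_{2n-1},C_n)$, $(D_{n+1},B_n)$, $(E_6,F_4)$ or $(D_4,G_2)$.

Since $d$ is prime, $w$ acts freely on $\Phi$, and $\dim\frakg=\lvert\Phi\rvert/d$. This number is $n(2n-1)$, $n(n+1)$, $36$ or $8$ respectively, which is less than the dimension of the listed group.

Case 2: $H$ has type $A$, $e=2$ and $d=4$.

Here $-w$ is a permutation of the coordinates. As $w$ is elliptic, all cycles of this permutation have odd length. So $d$ is twice an odd number, a contradiction.

Case 3: $d=4$, and $(H,G)$ has type $(E_6,A_1\times B_3)$.

There are $\dim\frakg=24$ orbits on the $72$ roots, so $w^2$ fixes $24$ roots. These lie in the $(-1)$-eigenspace of $w$. Its dimension is even and less than $6$, so it must be $4$. Then $w$ has characteristic polynomial $(x+1)^4(x^2+1)$, and $\lvert\Lambda_w\rvert=32$. By Lemma \ref{lem-t}, the radical of $\la\cdot,\cdot\ra$ embeds in the centre $\mu_3$ of $H$, so it is trivial. But a finite abelian group with a nondegenerate alternating pairing has square order, a contradiction.

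We turn to part 2. In type $D_4$, let $\sigma$ be a diagram automorphism of order $3$, and put $w=-\sigma$. Then $w$ is elliptic of order $6$. Since $\sigma$ fixes $6$ roots, $\dim\frakg=6/2+18/6=6$. As $\frakg$ has rank $2$, it has type $A_1\times A_1$.

In type $E_6$, let $\sigma$ be the diagram involution. It preserves the subsystem $A_2^3$ of the extended Dynkin diagram, exchanging two factors and fixing the third. So it commutes with a suitable Coxeter element $w_3$ of this subsystem, and $w=\sigma w_3$ is elliptic of order $6$. Since $\sigma$ fixes $24$ roots, $\dim\frakg=24/3+48/6=16$. The fixed algebra of the involution $\wt w^3$ has dimension $4+24+24=52$, so it has type $F_4$. The fixed algebra of an automorphism of $F_4$ of order $3$ either has dimension $22$ or has type $A_2\times A_2$. Thus $\frakg$ has type $A_2\times A_2$.

Finally, an embedding lifting $\Lambda_w\to\Aut(\frakg)$ would send $\mu_6$ into the centre of $G^{sc}$. In these two cases the centre is $\mu_2^2$ or $\mu_3^2$, so no such embedding exists.
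\end{proof}

\begin{remark}
If $G$ is not semisimple, the simply connected cover of its derived group cannot in general replace $\wt G$. For a Coxeter element, for example, $G$ is a torus and that cover is trivial. Theorem \ref{thm-main} applies to these cases and to the two exceptional ones.
\end{remark}

\section{Examples from stable gradings}\label{sec-orbits}

Let $k$ be a field of characteristic zero, and let $H$ be absolutely simple over $k$ with a faithful action $\theta$ of $\mu_d$. Let $v\in\frakh_1$ be a stable vector, meaning that its $G$-orbit is closed and its stabilizer is finite. Equivalently, $v$ is regular semisimple and $\theta$ is elliptic on $T=Z_H(v)$ \cite[Section 5]{RLYG}. Then $Z_G(v)=T^\theta\simeq\Lambda_\theta$, and the extension $\Heis$ gives a connecting map
\begin{equation*}
\ob:H^1(k,\Lambda_\theta)\to\Br(k).
\end{equation*}
Let $\mathcal O_v$ be the $G$-orbit of $v$, regarded as a variety over $k$.

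\begin{Prop}\label{prop-orbits}
There is a canonical injection $G(k)\backslash\mathcal O_v(k)\to\ob^{-1}(0)$. It is a bijection in each of the following cases:
\begin{enumerate}
\item the connected centre of $G$ is split, and $k$ is a $p$-adic field or a totally imaginary number field;
\item $G$ is split and all its simple factors have type $A$ or $C$.
\end{enumerate}
\end{Prop}

\begin{proof}
The set $G(k)\backslash\mathcal O_v(k)$ is the kernel of $H^1(k,\Lambda_\theta)\to H^1(k,G)$. By Theorem \ref{thm-main}, $\ob$ factors through the connecting map $H^1(k,G)\to\Br(k)$ of $\wh G$, so it vanishes on this kernel. Conversely, a class in $\ob^{-1}(0)$ lifts to $H^1(k,\Heis)$, so its image in $H^1(k,G)$ lifts to $H^1(k,\wh G)$. It thus suffices to show that $H^1(k,\wh G)$ is trivial.

By Proposition \ref{prop-derived}, in both cases $\wh G$ is an extension of a split torus by a semisimple simply connected group. The torus has trivial $H^1$. So does the simply connected group: in case 1 by the theorems of Kneser, Harder and Chernousov \cite[Theorems 6.4 and 6.6]{PR}, and in case 2 because it is a product of groups $\SL_n$ and $\mathrm{Sp}_{2n}$.
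\end{proof}

As an example, take $E_8$ with $w^2=-1$, which gives the stable $4$-grading. Here $G$ has type $D_5\times A_3$ \cite{RLYG}, $\Lambda_w\simeq(\ZZ/2\ZZ)^4$, and $q(\lam)=2(\lam,\lam)$ is even. By Theorem \ref{thm-sc}, the preimage of $Z_G(v)$ in $\mathrm{Spin}_{10}\times\SL_4$ over $\overline k$ is the group $\{h\in\Heis\mid h^4=1\}$, of order $64$.

This grading and the stable $8$-gradings of $E_8$ and $F_4$ are the three stable gradings of exceptional groups that have nontrivial generic stabilizer and are not subregular adapted in the sense of \cite{LR}. Proposition \ref{prop-orbits} applies to all three. We do not address here whether their orbits parametrize Selmer elements for a family of abelian varieties.

\end{document}
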